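\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tf}{\mathrm{tf}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
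\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{On the flatness of the centralizer of an arbitrary section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a reductive group scheme over a reduced base, and let $x$ be a section of its Lie algebra. We prove that the centralizer $G^x$ is flat if and only if the dimension and the degree of the orbit closure of $x$ are locally constant on the base. Nothing is assumed about $x$, the root datum or the residue characteristics. We deduce that a balanced nilpotent section has a smooth centralizer in every characteristic. In separably good characteristic, we show that flatness is governed by the birationality of Lusztig--Spaltenstein induction over $\C$. The proof also shows that, in every characteristic, each sheet of a reductive Lie algebra contains exactly one nilpotent orbit.
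\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\O$ be a discrete valuation ring (DVR) with uniformizer $\omega$, fraction field $\K$, and residue field $\F$ of characteristic $p\geq 0$. Let $G$ be a reductive group scheme over $\O$, with connected fibers and Lie algebra $\fg$. Subscripts denote base change. For a section $x\in\fg(\O)$, we write $G^x\subseteq G$ for the scheme-theoretic centralizer, and $G^x_\tf$ for the schematic closure of $G^x_\K$ in $G^x$. The latter is a flat closed subgroup scheme.

If $y$ lies in the Lie algebra of a reductive group over a field $k$, let $d(y)$ be the dimension of its geometric adjoint orbit. Let $\delta(y)$ be the degree of the reduced closure of this orbit in $\bP(\fg_{\ol k}\oplus\ol k)$. Neither number changes when $k$ is enlarged.

\begin{defn}
A section $x$ is \emph{pure} if $d(x_\K)=d(x_\F)$. It is \emph{balanced} if, in addition, $G^x_\K$ and $G^x_\F$ are smooth. The \emph{defect} $m(x)$ of a pure section is the dimension over $\F$ of the coordinate ring of the finite scheme $G^x_\F/G^x_{\tf,\F}$.
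\end{defn}

We call a characteristic \emph{separably good} for $G$ if it is zero, or if it is a good prime which does not divide $|\pi_1([G,G])|$.

Hardesty \cite[Theorem~1.6]{hardesty} proved that $G^x$ is smooth when $x$ is balanced and nilpotent and the fibers of $G$ are geometrically standard. The strongest general result known to us is due to Cotner \cite[Theorem~1.1]{cotner}. It states that, over a reduced base of separably good residue characteristics, $G^x$ is flat if $x$ is pure and the centralizer of the semisimple part of $x$ also has locally constant dimension. These conditions are sufficient but not necessary, and they exclude all bad primes. Our purpose is to give a necessary and sufficient condition.

\subsection{Flatness of $G^x$}
The main theorem has no hypothesis on $p$ or on $G$.

\begin{thm}\label{thm:main}
If $x\in\fg(\O)$ is pure, then
\[
\delta(x_\K)=m(x)\,\delta(x_\F).
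\]
For an arbitrary $x\in\fg(\O)$, the centralizer $G^x$ is flat if and only if $d(x_\K)=d(x_\F)$ and $\delta(x_\K)=\delta(x_\F)$.
\end{thm}

This determines the flattening stratification of the universal centralizer, as far as reduced schemes are concerned.

\begin{thm}\label{thm:base}
\begin{enumerate}
\item Let $G$ be split reductive over $\Z$. The function $(d,\delta)$ takes finitely many values on the scheme $\fg$, and its level sets are locally closed. The universal centralizer is flat over each of them, with its reduced structure.
\item Let $G$ be a reductive group scheme over a reduced scheme $S$, and let $x\in\fg(S)$. Then $G^x\to S$ is flat if and only if $s\mapsto(d(x_s),\delta(x_s))$ is locally constant.
\end{enumerate}
\end{thm}

\begin{rmk}
Both theorems are proven in \S\ref{sec:degree}.
\end{rmk}

\subsection{Results on nilpotent sections}
The next theorem removes the standardness hypothesis from Hardesty's theorem.

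\begin{thm}\label{thm:nilp}
Let $x\in\fg(\O)$ be pure, with $x_\K$ nilpotent.
\begin{enumerate}
\item If $\K$ and $\F$ have the same characteristic, then $m(x)=1$. Otherwise, $G^x_\tf$ and $G^x$ have the same underlying space, and $m(x)$ is a power of $p$.
\item If $G^x_\F/Z(G_\F)$ is smooth, then $G^x$ is flat. In particular, if $x$ is balanced, then $G^x$ is smooth.
\end{enumerate}
\end{thm}

\begin{rmk}
The proof is in \S\ref{ssec:nilp}. There we also reduce flatness for pure nilpotent sections to the injectivity of one linear map (Proposition~\ref{prop:rank}), and we show that it always holds for $Sp_{2n}$, even when $p=2$ (Corollary~\ref{cor:sp}).
\end{rmk}

\subsection{Arbitrary sections in good characteristic}
Suppose that $p$ is separably good. After extending $\O$, we may assume that $G$ has a split maximal torus $T$, and that $x_\K$ is conjugate to an element with Jordan decomposition $s+n$, where $s\in\ft(\O)$ (see Lemma~\ref{lem:parabolic}). The centralizers of $s_\K$ and $s_\F$ come from Levi subgroups $L\subseteq M$ containing $T$, which are defined over $\Z$. Let $C\subset\fl_\C$ be the nilpotent orbit with the same weighted Dynkin diagram as $n$. Let $Q'=LU'$ be a parabolic subgroup of $M$ with Levi factor $L$. Lusztig--Spaltenstein induction \cite{lusp} provides a generically finite map of complex varieties
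\[
\mu\colon M\times^{Q'}(\ol C+\fu')\longrightarrow\ol{\Ind_L^M C}.
\]

\begin{thm}\label{thm:good}
If $p$ is separably good and $x$ is pure, then $m(x)=\deg\mu$. Thus $G^x$ is flat if and only if $\mu$ is birational.
\end{thm}

\begin{rmk}
This is proven in \S\ref{ssec:good}. Cotner's hypothesis on the semisimple part is the special case $L=M$, where $\mu$ is the identity.
\end{rmk}

\subsection{An application to sheets}
Over an algebraically closed field, a \emph{sheet} is an irreducible component of a level set of $d$. The following statement was conjectured by Spaltenstein \cite[\S1.2]{spaltenstein}. It was known in good characteristic, for classical groups, and in some further cases; see the discussion of \cite[Conjecture~7.13]{summerfield}. We prove it in \S\ref{ssec:sheets}.

\begin{thm}\label{thm:sheets}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic. Then every sheet of $\fg$ contains exactly one nilpotent orbit.
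\end{thm}

\subsection{Additional comments}
The key step is Proposition~\ref{prop:irred}, which says that a family of adjoint orbits has an irreducible limit. In characteristic zero, such limits and their multiplicities were studied by Borho and Kraft \cite{bk}. Our proof uses Grothendieck's connectedness theorem, which was applied to other degenerations in \cite{ks}. It depends on the classification of nilpotent orbits through Lemma~\ref{lem:orbits}.

The use of $G^x_\tf$ follows \cite{hardesty}. The idea of obtaining flatness from the orbit map of a parabolic subgroup is taken from \cite{cotner}, which builds on \cite{mcninch}. Over $\C$, Theorem~\ref{thm:good} is closely related to Losev's birational sheets \cite{losev}, and to Fr\"uh's description \cite{fruh} of the failure of smoothness of the centralizer over a nonsingular sheet. Flatness for regular sections is treated in \cite{bc}, and non-flatness for regular unipotent sections when $p$ divides $|\pi_1([G,G])|$ in \cite{cotner2}. We only consider sections of $\fg$, and make no claim about the sections of $G$ which are also covered by \cite{cotner}.

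\section{The torsion-free subgroup scheme and limits of orbits}

\subsection{The defect}\label{ssec:defect}
The ideal $I$ of $G^x_\tf$ in $\O[G^x]$ consists of the $\omega$-torsion elements. Its formation commutes with extensions of DVRs, since these are faithfully flat. Such extensions therefore affect neither flatness nor the numbers $d$, $\delta$ and $m$. From now on we assume that \emph{$\O$ is complete and $\F$ is algebraically closed}. Then $G$ is split, with maximal torus $T$, root system $\Phi$ and Weyl group $W$.

\begin{lem}\label{lem:defect}
The scheme $G^x$ is flat if and only if $x$ is pure and $m(x)=1$.
\end{lem}
\begin{proof}
The fibers of the flat group scheme $G^x_\tf$ both have dimension $\dim G^x_\K$. This shows that $m(x)$ is finite for pure $x$, and it gives the forward implication. Since $\O[G^x_\tf]$ is flat, the kernel of $\F[G^x]\to\F[G^x_\tf]$ is $I/\omega I$. So $m(x)=1$ implies $I=\omega I$. The ideal $I$ is finitely generated, hence killed by a power of $\omega$, and so $I=0$.
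\end{proof}

\subsection{Orbits over a field}
We will use the following fact, valid for every connected reductive group over an algebraically closed field: \emph{there are finitely many nilpotent orbits, and each has even dimension}. In bad characteristic this comes from the classification completed by Holt and Spaltenstein \cite{hs}. The dimensions of the centralizers, whose parity is that of the rank, can also be found in \cite{ls}. The isogeny type plays no role, because a central isogeny induces an equivariant bijection on nilpotent elements.

Fix a closed embedding $G\subseteq GL_N$ over $\Z$. Write $c_1(y),\dots,c_N(y)$ for the coefficients of the characteristic polynomial of $y\in\fg$, with $c_i$ homogeneous of degree $i$. An element is nilpotent exactly when all $c_i$ vanish on it.

\begin{lem}\label{lem:orbits}
Over an algebraically closed field, every adjoint orbit has even dimension, and every fiber of $(c_1,\dots,c_N)$ is a finite union of orbits.
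\end{lem}
\begin{proof}
Up to conjugacy, the Jordan decomposition $y=s+n$ has $s\in\ft$. The characteristic polynomial of $y$ leaves finitely many choices for $s$. The reduced connected centralizer $L$ of $s$ is reductive and contains $T$, and $n\in\fl$ \cite[9.1, 13.19]{borel}. There are finitely many choices for $L\cdot n$, and $d(y)=\dim G/L+\dim L\cdot n$ is a sum of two even numbers.
\end{proof}

We also recall that $d$ is lower semicontinuous on the scheme $\fg$, since the fiber dimension of a group scheme of finite type is upper semicontinuous.

\subsection{Irreducibility of the limit}
Two general theorems will be needed.
\begin{itemize}
\item[(A)] \emph{Power reductivity} (\cite{seshadri}, \cite[Proposition~6, Theorem~12]{fvdk}). Let $G$ be split reductive over a ring, and let $A\to B$ be a surjective equivariant map of commutative algebras. Then every element of $B^G$ has a positive power in the image of $A^G$.
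\item[(B)] \emph{Connectedness} \cite[XIII, Th\'eor\`eme~2.1]{sga2}. Let $(B,\mathfrak n)$ be a complete Noetherian local domain, and let $f_1,\dots,f_r\in\mathfrak n$ with $r\leq\dim B-2$. Then $V(f_1,\dots,f_r)\smallsetminus\{\mathfrak n\}$ is connected.
\end{itemize}

\begin{prop}\label{prop:irred}
Let $R$ be an excellent normal local domain with fraction field $K$ and algebraically closed residue field $F$. Let $G$ be split reductive over $R$, let $x\in\fg(R)$, and put $d=d(x_K)$. Let $Y\subseteq\fg$ be the reduced closure of $G_K\cdot x_K$, and let $\widetilde Y$ be its normalization. Then $\widetilde Y_F$ is irreducible of dimension $d$. In particular, $Y_F$ is set-theoretically the closure of one orbit of dimension $d$.
\end{prop}
\begin{proof}
By excellence, $\widetilde Y\to Y$ is finite. The action of $G$ on $Y$ lifts to $\widetilde Y$, because $G\times_R\widetilde Y$ is normal and integral. On $Y$ we have $c_i=c_i(x)$, so Lemma~\ref{lem:orbits} shows that $Y_F$ is a finite union of orbits of even dimension. These dimensions are at most $d$ by semicontinuity. On the other hand, every component of $\widetilde Y_F$ has dimension at least $d$ \cite[IV, 13.1.1]{ega}, and $Y_F$ contains $x_F$. Hence $\widetilde Y_F$ is nonempty of pure dimension $d$.

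Any irreducible closed $G_F$-stable subset of $\widetilde Y_F$ maps finitely onto an orbit closure, and so has even dimension. In particular, $d$ is even.

Next we show that $\widetilde Y_F$ is connected. The orbit map $G\to Y$ is dominant and $G$ is normal, so it lifts to a dominant equivariant map $G\to\widetilde Y$. Therefore
\[
R[\widetilde Y]^G\subseteq R[G]^G=R.
\]
An idempotent of $F[\widetilde Y_F]$ is invariant, since $G_F$ is connected. By (A) it is the image of an element of $R$, so it equals $0$ or $1$.

Suppose now that $\widetilde Y_F$ is reducible. Let $Z_1$ be one of its components, and let $Z_2$ be the union of the others. By connectedness, $Z_1\cap Z_2$ is nonempty; let $z$ be one of its generic points. The closure $\ol{\{z\}}$ is $G_F$-stable and has dimension less than $d$. By parity, its dimension is at most $d-2$. Put $r=\dim R$. As $R$ is universally catenary, the dimension formula gives
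\[
\dim\mathcal O_{\widetilde Y,z}=r+d-\dim\ol{\{z\}}\geq r+2.
\]
The completion $B$ of $\mathcal O_{\widetilde Y,z}$ is a domain, since this local ring is normal and excellent. Apply (B) to a system of parameters of $R$. We find that the punctured spectrum of $B\otimes_RF$ is connected. It maps onto the punctured spectrum of $\mathcal O_{\widetilde Y_F,z}$, which is thus connected as well. But by the choice of $z$, the sets $Z_1$ and $Z_2$ cut the latter into two disjoint nonempty closed subsets. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sheets}}\label{ssec:sheets}
Let $k$ be the ground field, and let $\Sigma$ be the closure of a sheet whose orbits have dimension $d$. It is irreducible and stable under $G\times\Gm$, and the sheet consists of its points with orbit dimension $d$. It suffices to show that the set of nilpotent elements of $\Sigma$ is the closure of one orbit of dimension $d$.

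Let $\nu\colon\widetilde\Sigma\to\Sigma$ be the normalization, to which the action lifts. The ring $k[\widetilde\Sigma]$ is a graded domain which is finite over $k[\Sigma]$. It is therefore nonnegatively graded, with $k$ in degree zero, and $\nu^{-1}(0)$ is a single point $o$. Let $\mathcal Y\subseteq\widetilde\Sigma\times\Sigma$ be the closure of
\[
\{(u,\,g\cdot\nu(u))\mid u\in\widetilde\Sigma,\ g\in G\}.
\]
Apply Proposition~\ref{prop:irred} to $R=\mathcal O_{\widetilde\Sigma,o}$ and the section $\nu$. It shows that the fiber $\mathcal Y_o$ is the closure of one orbit of dimension $d$. The $c_i$ vanish on $\mathcal Y_o$, so its elements are nilpotent.

Conversely, let $y=\nu(u)\in\Sigma$ be nilpotent. Then $0\in\ol{G\cdot y}=\nu(\ol{G\cdot u})$, and so $o\in\ol{G\cdot u}$. Since $\mathcal Y$ contains $(G\cdot u)\times\{y\}$, it contains $(o,y)$. Thus $\mathcal Y_o$ is the set of all nilpotent elements of $\Sigma$.\qed

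\section{Flatness and degrees of orbits}\label{sec:degree}

\subsection{Proof of Theorem~\ref{thm:main}}
By Lemma~\ref{lem:defect}, it is enough to prove the formula. Let $x$ be pure, and put $d=d(x_\K)$ and $H=G^x_\tf$. Define $Y$ and $\widetilde Y$ as in Proposition~\ref{prop:irred}, with $R=\O$.

Since $H$ is a flat closed subgroup over a DVR, the quotient $X=G/H$ is a scheme \cite[Th\'eor\`eme~4.C]{anantharaman}. It is smooth, separated and integral. The orbit map induces $X\to Y$, which is an open immersion on generic fibers. On special fibers, it is the composite
\[
G_\F/H_\F\longrightarrow G_\F/G^x_\F\hookrightarrow Y_\F.
\]
The first arrow is finite and flat of degree $m(x)$, because its pullback to $G_\F$ is the projection $G_\F\times(G^x_\F/H_\F)\to G_\F$. Thus $X\to Y$ is quasi-finite and birational. By Zariski's main theorem, it lifts to an open immersion $X\hookrightarrow\widetilde Y$.

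Now $\widetilde Y_\F$ is irreducible by Proposition~\ref{prop:irred}, so the smooth scheme $X_\F$ is open and dense in it. Hence $\widetilde Y_\F$ is generically reduced, and it maps onto $\ol{G_\F\cdot x_\F}$ with degree $m(x)$.

It remains to rule out components at infinity. Let $\ol Y$ be the closure of $Y$ in $\bP(\fg\oplus\O)$. It lies in the closed set of points $[y:t]$ satisfying
\[
d(y)\leq d,\qquad c_i(y)=t^ic_i(x)\quad(1\leq i\leq N).
\]
A point of $\ol Y_\F$ with $t=0$ is therefore the line through a nilpotent element $y$ with $d(y)\leq d$. Such elements form finitely many orbits, each of dimension at most $d$. So the part of $\ol Y_\F$ at infinity has dimension at most $d-1$.

Let $Y'$ be the normalization of $\ol Y$. It is finite over $\ol Y$, and projective and flat over $\O$. Every component of $Y'_\F$ has dimension $d$, so $\widetilde Y_\F$ is dense in $Y'_\F$. Let $\mathcal L$ be the pullback of $\mathcal O(1)$ to $Y'$. By flatness, $\mathcal L$ has the same Hilbert polynomial on both fibers, and hence the same $d$-fold self-intersection number. By the projection formula, this number is $\delta(x_\K)$ on the generic fiber and $m(x)\delta(x_\F)$ on the special fiber.\qed

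\subsection{Proof of Theorem~\ref{thm:base}}
Any specialization of points in a Noetherian scheme is realized by a map from the spectrum of a DVR \cite[II, 7.1.9]{ega}. For a section $x$ over a Noetherian base, Theorem~\ref{thm:main} and the semicontinuity of $d$ therefore give two facts.
\begin{itemize}
\item[(i)] Under specialization, $(d,\delta)$ cannot increase in the lexicographic order.
\item[(ii)] If $G^x$ is flat, then $(d,\delta)$ is constant on each irreducible component, and hence is locally constant.
\end{itemize}

We prove (1). By generic flatness and (ii), the function $(d,\delta)$ is constant on a dense open subset of each integral closed subscheme of $\fg$. By Noetherian induction, it takes finitely many values and its level sets are constructible. By (i), the sets $\{(d,\delta)\leq(a,b)\}$ are stable under specialization, so they are closed. Thus the level sets are locally closed.

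Give a level set its reduced structure. By Theorem~\ref{thm:main}, the universal centralizer becomes flat after base change to any DVR over it. The valuative criterion for flatness over a reduced Noetherian base \cite[IV, 11.8.1]{ega} completes the proof of (1).

Statement (2) is \'etale local on $S$, so we may assume that $S$ is affine and $G$ is split. Then $x$ is a morphism from $S$ to the $\Z$-scheme $\fg$. If $(d,\delta)$ is constant, then $x$ factors through a reduced level set, because $S$ is reduced, and $G^x$ is flat by (1). Conversely, if $G^x$ is flat, then $x$ comes from a section with flat centralizer over a finitely generated subring of $\mathcal O(S)$ \cite[IV, 11.2.6]{ega}. Now (ii) applies.\qed

\section{Parabolic subgroups and the defect}

\subsection{A description of $G^x_\tf$}
For a cocharacter $\lambda$ of $T$, let $\fg=\bigoplus_i\fg_i$ be the resulting grading, and let $P_G(\lambda)$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$. Over an algebraically closed field of separably good characteristic, the following facts are known.
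\begin{itemize}
\item[(C)] For $s\in\ft$, the centralizer $G^s$ is the Levi subgroup with roots $\{\alpha\mid d\alpha(s)=0\}$; see \cite[Theorem~3.14]{steinberg} for its connectedness. The characteristic is separably good for $G^s$. If $s+n$ is a Jordan decomposition, then $G^{s+n}=(G^s)^n$ as schemes, since $s$ is a polynomial in the matrix $s+n$.
\item[(D)] After conjugation, a nilpotent element $n$ has an associated cocharacter $\lambda$ with values in $T$. Then $n\in\fg_2$, the orbit $P_G(\lambda)\cdot n$ is dense in $\fg_{\geq2}$, we have $G^n\subseteq P_G(\lambda)$ as schemes, and $G^n/Z(G)$ is smooth \cite[Corollary~2.5, Lemma~2.11, Proposition~2.13]{cotner}. Moreover, $\lambda$ is the Dynkin cocharacter of a complex nilpotent orbit \cite{premet}.
\end{itemize}

Assume now that the characteristic of $\K$ is separably good. \emph{No assumption is made on $p$.} After a finite extension of $\O$, there is a $g\in G(\K)$ such that $g\cdot x_\K$ has Jordan decomposition $s+n$ with $s\in\ft_\K$, and such that $n$ has an associated cocharacter $\lambda$ in the Levi subgroup $L=G^s$, with values in $T$. Choose a parabolic subgroup $Q=LU$ of $G$, and set
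\[
P=P_L(\lambda)\,U,\qquad V=\fl_{\geq2}\oplus\fu,\qquad c=\dim P_\K-\dim V_\K.
\]
The parabolic subgroup $P$ and the $P$-submodule $V\subseteq\fg$ are defined over $\Z$.

\begin{lem}\label{lem:parabolic}
We have $s\in\ft(\O)$, and after conjugation by $G(\O)$ we have $x\in s+V$. If $x$ is pure, then $P_\F\cdot x_\F$ is dense in $s_\F+V_\F$, both $P^x_\F$ and $G^x_\F$ have dimension $c$, and $G^x_\tf=P^x$.
\end{lem}
\begin{proof}
The affine space $s+V_\K$ is stable under $P_\K$. By (C) and (D), the group $G^{s+n}=L^n$ lies in $P_\K$ and has dimension $c$. So $P_\K\cdot(s+n)$ is dense in $s+V_\K$.

Since $P\backslash G$ is proper, we have $G(\K)=P(\K)G(\O)$. After conjugating $x$ by $G(\O)$, we may therefore assume that $g\in P(\K)$. Then $x\in s+V_\K$ and $G^x_\K=P^x_\K$. As $s$ is the $\ft$-component of $x$, it is integral. By flatness, $P$ preserves $s+V$ over $\O$.

Suppose that $x$ is pure. The orbit $P_\F\cdot x_\F$ lies in $s_\F+V_\F$, which gives the first inequality in
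\[
c\leq\dim P^x_\F\leq\dim G^x_\F=\dim G^x_\K=c.
\]
Hence this orbit is open and dense. On each fiber, the orbit map $P\to s+V$ is thus a flat map onto an open orbit. By the fiberwise criterion, it is flat over $\O$. Its fiber $P^x$ over the section $x$ is then a flat closed subscheme of $G^x$ with generic fiber $G^x_\K$, so it equals $G^x_\tf$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nilp}}\label{ssec:nilp}
Suppose first that $\K$ and $\F$ have the same characteristic. Then $\O\cong\F[[\omega]]$, and $G$ is obtained from $G_\F$ by base change. There are finitely many nilpotent orbits over $\F$, so each nilpotent orbit over $\ol\K$ is the base change of one of them. Let $C$ be the orbit over $\F$ which corresponds to $x_\K$. Then $x$ factors through $\ol C$, and purity forces $x_\F\in C$. Thus $\delta(x_\K)=\delta(x_\F)$, and $m(x)=1$ by Theorem~\ref{thm:main}.

Now suppose that $\K$ has characteristic zero and $p>0$. Apply Lemma~\ref{lem:parabolic} with $s=0$, so that $P=P_G(\lambda)$ and $V=\fg_{\geq2}$. We claim that $G^x(\F)\subseteq P(\F)$. The argument is a version of the semi-invariant method used for Hesselink strata in \cite{cp}.

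For $y\in V$, let $y_2$ be its component in $\fg_2$. Using a Chevalley basis, define
\[
f_0(y)=\prod_{i\geq1}\det\bigl((\ad y_2)^i\colon\fg_{-i}\to\fg_i\bigr)^i.
\]
By the representation theory of $\mathfrak{sl}_2$ over $\K$, we have $f_0(n)\neq0$. The unipotent radical of $P$ does not change $y_2$. Hence $f_0$ is a semi-invariant of $P$, and $T$ acts on it by $f_0(t\cdot y)=\chi(t)f_0(y)$, where
\[
\chi=\sum_{\alpha\in\Phi}\la\alpha,\lambda\ra\,\alpha.
\]
Divide $f_0$ by the largest possible power of $\omega$ and reduce modulo $\omega$. This gives a nonzero semi-invariant $f$ on $V_\F$, with the same character, which depends only on $y_2$. Since $P_\F\cdot x_\F$ is dense, $f$ vanishes nowhere on this orbit.

Let $h\in G^x(\F)$, and write $h=p_1\dot wp_2$ with $p_1,p_2\in P(\F)$ and $w\in W$. Put $y=p_2\cdot x_\F$. Then $f(y)\neq0$, and $\dot w\cdot y=p_1^{-1}\cdot x_\F$ lies in $V_\F$. Choose a monomial $\prod_jy_{\alpha_j}$ of $f$, in the root coordinates, which is nonzero at $y$. We have
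\[
\sum_j\alpha_j=\chi,\qquad\la\alpha_j,\lambda\ra=2,\qquad\la w\alpha_j,\lambda\ra\geq2.
\]
Consider the $W$-invariant positive semidefinite form $\kappa(a,b)=\sum_{\alpha\in\Phi}\la\alpha,a\ra\la\alpha,b\ra$. The preceding relations give
\[
\kappa(\lambda,w^{-1}\lambda)=\la\chi,w^{-1}\lambda\ra\geq\la\chi,\lambda\ra=\kappa(\lambda,\lambda).
\]
It follows that $\kappa(\lambda-w^{-1}\lambda,\lambda-w^{-1}\lambda)\leq0$. So every root pairs equally with $\lambda$ and $w^{-1}\lambda$, and $\dot w$ normalizes $P_\F$. Therefore $\dot w$ and $h$ lie in $P(\F)$, as claimed.

Since $G^x_\tf=P^x$, the schemes $G^x_\tf$ and $G^x$ have the same points. The finite map $G_\F/P^x_\F\to G_\F/G^x_\F$ is bijective, so its degree $m(x)$ is a power of $p$. This proves (1).

For (2), note that $Z(G)$ is flat, and is therefore contained in $G^x_\tf$. If $G^x_\F/Z(G_\F)$ is smooth, then so is its quotient $G^x_\F/G^x_{\tf,\F}$. By (1), this quotient has only one point, so $m(x)=1$ and $G^x$ is flat. Finally, a flat scheme of finite type with smooth fibers is smooth.\qed

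\begin{prop}\label{prop:rank}
Let $\K$ have characteristic zero, and let $x\in\fg_{\geq2}$ be a pure nilpotent section, placed as in Lemma~\ref{lem:parabolic}. Then $G^x$ is flat if and only if
\[
\ad x_\F\colon(\fg/\fg_{\geq0})_\F\longrightarrow(\fg/\fg_{\geq2})_\F
\]
is injective.
\end{prop}
\begin{proof}
Work over $\F$, and consider $G\times^P\fg_{\geq2}\to\fg$. The source contains $G_\F/P^x_\F$ as a dense open orbit. The complement is $G$-stable of dimension less than $d(x_\F)$, so its image does not contain $x_\F$. The fiber over $x_\F$ is therefore $G^x_\F/P^x_\F$, a one-point scheme of length $m(x)$. This fiber is also the subscheme $\{hP\mid h^{-1}\cdot x_\F\in\fg_{\geq2}\}$ of $G/P$, whose tangent space is the kernel of the displayed map.
\end{proof}

\begin{ex}
Let $G$ be of type $G_2$ over $\Z_2$, with short simple root $\alpha$ and long simple root $\beta$. The section $x=e_\alpha+e_\beta$ is regular in both fibers \cite{keny}, and hence pure. Since $[x,e_{-2\alpha-\beta}]=\pm2e_{-\alpha-\beta}$, its centralizer is not flat. So purity alone does not suffice in Theorem~\ref{thm:nilp}(2), even for simply connected groups.
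\end{ex}

\begin{cor}\label{cor:sp}
If $G=Sp_{2n}$, then every pure nilpotent section has a flat centralizer, for every $p$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:nilp}, we may assume that $\K$ has characteristic zero and that $x$ is placed as in Lemma~\ref{lem:parabolic}. Let $E=\bigoplus_iE_i$ be the natural module over $\F$, graded by $\lambda$. We first construct $y\in\fg_{2,\F}$ such that $y^i\colon E_{-i}\to E_i$ is bijective for all $i\geq0$.

Consider the Jordan type of $x_\K$. For an even part $2a$, take basis vectors $v_j$ of degree $j$, for $j$ odd and $|j|<2a$. Set $yv_j=v_{j+2}$ (with $v_{2a+1}=0$) and $\la v_j,v_{-j}\ra=(-1)^{(j-1)/2}$. The odd parts come in equal pairs; for each pair, take a graded Jordan block together with its dual. The orthogonal sum of these spaces is a graded symplectic space with the same graded dimension as $E$, so it is isomorphic to $E$. This gives $y$.

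The bijectivity condition on the degree two component defines a nonempty open $P$-stable subset of $\fg_{\geq2,\F}$. This subset contains the dense orbit, and hence $x_\F$. So $(E_{\geq i})$ is the monodromy filtration of $x_\F$ \cite[1.6.1]{deligne}. Its terms are built from kernels and images of powers of $x_\F$ by sums and intersections, so they are preserved by the group scheme $G^x_\F$. Thus $G^x_\F\subseteq P_\F$, and $m(x)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:good}}\label{ssec:good}
Since $M$ is a Levi subgroup of $G$, we can choose $Q$ in Lemma~\ref{lem:parabolic} so that $Q\cap M=Q'$. Put
\[
P'=P\cap M=P_L(\lambda)\,U',\qquad V'=V\cap\fm=\fl_{\geq2}\oplus\fu'.
\]
The difference of their dimensions is again $c$. Consider the map
\[
\pi\colon M\times^{P'}V'\longrightarrow\fm,
\]
which is defined over $\Z$. By the degree of a base change $\pi_k$, we mean its degree onto its image. We will show that $m(x)=\deg\pi_\F=\deg\pi_\C=\deg\mu$.

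Choose a Borel subgroup $B$ with $T\subseteq B\subseteq P$. The semisimple part of $x_\F\in s_\F+V_\F$ is $B(\F)$-conjugate to $s_\F$. After this conjugation, $x_\F=s_\F+e$ with $e\in V'_\F$. By (C), we have $G^x_\F=M^e$ and $P^x_\F=(P')^e$, and by Lemma~\ref{lem:parabolic} both groups have dimension $c$. Hence $P'\cdot e$ is dense in $V'_\F$. On open orbits, $\pi_\F$ is the map $M/(P')^e\to M/M^e$. Since $G^x_\tf=P^x$, this proves that $m(x)=\deg\pi_\F$.

If $p=0$, then $\deg\pi_\F=\deg\pi_\C$. Suppose that $p>0$. Let $\O'$ be the ring of Witt vectors of $\F$, with fraction field $\K'$, and lift $e$ to $\tilde e\in V'(\O')$. Then
\[
c\leq\dim(P')^{\tilde e}_{\K'}\leq\dim M^{\tilde e}_{\K'}\leq\dim M^e=c.
\]
So $\tilde e$ is a pure nilpotent section of $\fm$, whose $P'$-orbit is dense in both fibers of $V'$. By (D) and Theorem~\ref{thm:nilp}, its centralizer in $M$ is flat. Theorem~\ref{thm:main}, applied to $M$, gives $\delta(\tilde e_{\K'})=\delta(e)$.

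The smooth projective $\O'$-scheme $M\times^{P'}\bP(V'\oplus\O')$ maps to $\bP(\fm\oplus\O')$. The pullback of $\mathcal O(1)$ has the same top self-intersection number on its two fibers. By the projection formula, this says that
\[
\deg\pi_{\K'}\cdot\delta(\tilde e_{\K'})=\deg\pi_\F\cdot\delta(e).
\]
Therefore $\deg\pi_\F=\deg\pi_{\K'}=\deg\pi_\C$.

Finally, $\pi_\C$ is the composite of $\mu$ with the map
\[
M\times^{P'}V'\longrightarrow M\times^{Q'}(\ol C+\fu')
\]
induced by $L\times^{P_L(\lambda)}\fl_{\geq2}\to\ol C$. The latter is birational by (D) over $\C$. Hence $\deg\pi_\C=\deg\mu$, and the criterion for flatness follows from Lemma~\ref{lem:defect}.\qed

\begin{ex}
Let $G=M=Sp_4$, with $p\neq2$ and $C=0$. The Levi subgroups $GL_2$ and $GL_1\times Sp_2$ both induce the subregular orbit, and $\mu$ has degree $1$ and $2$ respectively. Let $x$ be a pure section with $x_\K$ semisimple and $x_\F$ subregular nilpotent. Then $x$ is balanced, and it fails Cotner's hypothesis on the semisimple part. Its centralizer is smooth if $G^x_\K$ is a form of $GL_2$, and is not flat in the other case.
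\end{ex}

\end{document}
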